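\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact loop quantum bounce from a single-valued $f(R,\mathcal{G})$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounce of Loop Quantum Cosmology has been derived from purely metric actions either perturbatively, with couplings tuned to one equation of state, or exactly, with a two-valued Lagrangian. Here we construct a single-valued $f(R,\G)$ Lagrangian whose unreduced field equations reproduce the whole bounce exactly. It is algebraic at the curvatures that the universe visits, and it works for every fluid whose parameter $w(t)$ stays in a given interval $[w_0,w_1]$ with $w_0>-5/6$. One cubic invariant relaxes this condition to $w_0>-1$. Neither threshold can be lowered. We also prove that no twice continuously differentiable function of the Riemann tensor gives the bounce for two different constant values of $w$, and that the regularity of our Lagrangian at the maximum of the Hubble rate is optimal. For a single constant $w\neq1/3$, a polynomial in $R$ and $\G$ suffices.
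\end{abstract}

\maketitle
\onecolumngrid

\section{Introduction}

In Loop Quantum Cosmology (LQC) a contracting universe rebounds when its energy density $\rho$ reaches a critical value $\rho_c$~\cite{APS,AS}. For flat spatial sections the effective dynamics is governed by~\cite{Taveras}
\begin{equation}
\label{LQC}
H^2=\frac{\kappa}{3}\rho\left(1-\frac{\rho}{\rho_c}\right),
\end{equation}
where $H$ is the Hubble rate and $\kappa=8\pi G_N$. This equation has the same form for every kind of matter, and it introduces no field besides the metric. It is natural to look for a covariant action with both properties.

One approach treats higher-curvature terms by order reduction~\cite{Bel,Simon}. It was applied to $f(R)$ gravity in Ref.~\cite{Sotiriou} and to $f(\G)$ gravity in Ref.~\cite{Terrucha}, where $R$ is the Ricci scalar and $\G$ the Gauss--Bonnet invariant. Barros, Teixeira and Vernieri~\cite{BTV}, whose work is our starting point, found two families of $f(R,\G)$ Lagrangians that yield Eq.~\eqref{LQC} in this way. Later papers treated other invariants~\cite{Miranda} and other loop cosmologies~\cite{Ribeiro}. These results hold at first order in $\rho/\rho_c$, so the bounce itself lies outside their range of validity. Moreover, the couplings have to be adjusted to a fixed, constant ratio $w$ of pressure to density.

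A second approach uses Lagrangians whose exact Friedmann equation is $h(H^2)=\rho$. Date and Sengupta~\cite{Date} and Helling~\cite{Helling} related LQC to infinite curvature series of this kind. Closed forms were given by Chinaglia, Coll\'eaux and Zerbini~\cite{CCZ} and studied in Ref.~\cite{Haro}. However, Eq.~\eqref{LQC} assigns two densities to each $H^2$, and the branch of $h$ that connects to General Relativity (GR) ends at $\rho=\rho_c/2$. Accordingly, Ling and Yu~\cite{LY} need two quasi-topological actions, one for each branch, and leave their unification open. Borissova and Magueijo~\cite{BM} show that a bounce requires a multi-valued Lagrangian in the four-dimensional quasi-topological theories they consider. Other constructions enlarge the field content with an independent connection~\cite{Olmo}, a mimetic scalar~\cite{CM,Langlois} or a cuscuton~\cite{AG}. The last of these is exact for all matter obeying the strict null energy condition.

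We therefore ask whether one single-valued function of the curvature can give Eq.~\eqref{LQC} exactly, on both branches and for general matter, and how regular such a function can be. We show that it exists, already within $f(R,\G)$ gravity. Two ingredients are borrowed. The invariant $R+\sqrt{R^2-6\G}$ was used by Gao~\cite{Gao} to obtain second-order cosmological equations, and a Lagrangian linear in $\dot H$ and algebraic in $H^2$ appears in Ref.~\cite{CCZ}. The new steps are to show that the two branches occupy disjoint regions of the $(R,\G)$ plane, and to choose the Lagrangian so that the action remains stationary across the one point where these regions touch. We do not impose the quasi-topological conditions, so there is no conflict with Ref.~\cite{BM}. All our results concern the spatially flat background.

The action and the meaning of its field equations are discussed in Sec.~\ref{model}, and the cosmological equations are derived in Sec.~\ref{flrw}. Section~\ref{bounce} contains two constructions, followed by the obstructions that show how far they can be improved. Section~\ref{concl} summarizes the results.

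\section{$f(R,\G)$ gravity without order reduction}
\label{model}

We consider the four-dimensional action
\begin{equation}
\label{action}
\mathcal S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R,\G)+\mathcal S_m\,,\qquad
\G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta},
\end{equation}
with minimally coupled matter. Here $f$ includes the Einstein--Hilbert term. With subscripts denoting partial derivatives, the field equations are
\begin{equation}
\label{field}
f_RR_{\mu\nu}-\frac12g_{\mu\nu}\left(f-\G f_\G\right)+\left(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\right)f_R+4\Pi_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta f_\G=\kappa T_{\mu\nu}\,,
\end{equation}
where
\begin{equation}
\Pi_{\mu\alpha\nu\beta}=R_{\mu\alpha\nu\beta}-g_{\mu\nu}R_{\alpha\beta}-g_{\alpha\beta}R_{\mu\nu}+g_{\mu\beta}R_{\alpha\nu}+g_{\alpha\nu}R_{\mu\beta}+\frac R2\left(g_{\mu\nu}g_{\alpha\beta}-g_{\mu\beta}g_{\alpha\nu}\right).
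\end{equation}

We will see that $f$ cannot be smooth everywhere, so we state the conditions under which Eq.~\eqref{field} follows from the action. Suppose that, for a given smooth metric,
\begin{enumerate}
\item[(i)] $f$ is locally Lipschitz on the $(R,\G)$ plane;
\item[(ii)] at almost every spacetime point, $f$ is $C^1$ near the value taken by $(R,\G)$;
\item[(iii)] $f$, $f_R$ and $f_\G$, evaluated on this metric, extend to smooth functions on spacetime.
\end{enumerate}
Take any smooth variation of the metric with compact support. By (i) the difference quotients of $\sqrt{-g}f$ are uniformly bounded, and by (ii) they converge almost everywhere to the usual expression. Dominated convergence then gives the usual first variation, and (iii) allows the integrations by parts. Hence the action is stationary if and only if Eq.~\eqref{field} holds, with no distributional terms. The left-hand side of Eq.~\eqref{field} is also divergence-free, because $df=f_R\,dR+f_\G\,d\G$ holds almost everywhere and therefore everywhere.

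\section{Field equations in a flat FLRW geometry}
\label{flrw}

We take the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric $ds^2=-dt^2+a(t)^2d\mathbf x^2$ and a conserved perfect fluid with pressure $p=w\rho$, where $w$ may depend on time. We choose the unit of length so that $\kappa\rho_c=3$ and define
\begin{equation}
u=\frac{\rho}{\rho_c}\,,\qquad c=1-2u\,,\qquad n=\frac32(1+w)\,,\qquad x=H^2,\qquad y=\dot H\,.
\end{equation}
The Friedmann, Raychaudhuri and continuity equations of LQC become
\begin{equation}
\label{hist}
x=u(1-u)=\frac{1-c^2}{4}\,,\qquad y=-nuc\,,\qquad \dot u=-2nHu\,.
\end{equation}
A smooth solution with $0<u\le1$ will be called an \emph{LQC history}. The bounce is at $u=1$, and $|H|$ is maximal at $u=1/2$. For $n>0$ both occur at isolated times, since $\dot H\ne0$ at the first and $\dot u\neq0$ at the second.

The curvature invariants are
\begin{equation}
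\label{rq}
r:=\frac R6=2x+y\,,\qquad q:=\frac{\G}{24}=x(x+y)\,,\qquad r^2-4q=y^2 .
\end{equation}
Thus $x$ and $x+y$ are the two roots of $X^2-rX+q$. The pair $(R,\G)$ determines these roots, but it does not say which of them is $H^2$. That information is carried by the traceless Ricci tensor $S^\mu{}_\nu=\frac y2\,{\rm diag}(3,-1,-1,-1)$, through
\begin{equation}
I:=\tfrac13S^\mu{}_\nu S^\nu{}_\alpha S^\alpha{}_\mu=y^3 .
\end{equation}

Let $F(x,y)$ be the value of the Lagrangian on the FLRW metric. The time-time component of Eq.~\eqref{field} is
$f-6(x+y)f_R-\G f_\G+6H\dot f_R+24H^3\dot f_\G=2\kappa\rho$.
Since $F_y=f_r+xf_q$ and $F_x=2F_y+yf_q$, it can be written as
\begin{equation}
\label{E}
E[F]:=F-2xF_x+(3x-y)F_y+H\frac{dF_y}{dt}=6u\,.
\end{equation}
The off-diagonal components vanish by symmetry. Both sides of Eq.~\eqref{field} are conserved, so Eq.~\eqref{E} implies the spatial components wherever $H\neq0$, and at the bounce by continuity. It is therefore enough to verify Eq.~\eqref{E}.

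Equation~\eqref{E} is also the Friedmann equation of any Lagrangian built from the metric and the Riemann tensor. Indeed, changing the lapse from $1$ to $1+\nu(t)$ gives $\delta x=-2x\nu$ and $\delta y=-2y\nu-H\dot\nu$, so stationarity requires
\begin{equation}
\int dt\,a^3\left[\left(F-2xF_x-2yF_y-6u\right)\nu-HF_y\dot\nu\right]=0\,.
\end{equation}
This only needs $F\in C^1$. It implies that $F_y$ is a $C^1$ function of time wherever $H\neq0$, and that Eq.~\eqref{E} holds there.

For constant $n>0$ it is useful to put Eq.~\eqref{E} in first-order form. On the expanding half of a history we use $u$ as the time variable and denote $d/du$ by a prime, so that $H\,d/dt=-2nxu\,d/du$. Let $P$ and $W$ be the values of $F_y$ and $F_x$ along the history, and define $\beta$ by
\begin{equation}
\label{b1}
2nuP'=3P-2W-\beta\,.
\end{equation}
Then Eq.~\eqref{E} reads
\begin{equation}
\label{b2}
F=6u-x\beta+yP\,.
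\end{equation}
Differentiating this shows that the chain rule $F'=Wx'+Py'$ is equivalent to
\begin{equation}
\label{b3}
2x\beta'=12-c\,(\beta+3P)\,.
\end{equation}

\section{Bouncing cosmology}
\label{bounce}

\subsection{Solution I: one Lagrangian for general matter}
\label{solI}

For $\sigma=\pm1$, consider the algebraic functions
\begin{equation}
\label{fsigma}
f_\sigma=3+\sigma\,(1-4x_\sigma)^{3/2}\left[\left(1+\frac{56}{3}x_\sigma\right)R-3-18x_\sigma-168x_\sigma^2\right],\qquad
x_\sigma=\frac{R+\sigma\sqrt{R^2-6\G}}{12}\,.
\end{equation}
They contain no reference to the equation of state.

\medskip
\noindent\textbf{Result 1.} \emph{Fix $-1<w_0\le w_1<\infty$. There is a single-valued, locally Lipschitz Lagrangian $\mathcal L(R,\G,I)$, defined for all values of its arguments and obeying $|\mathcal L-R|\le C(R^2+|\G|)$, such that every LQC history with $w_0\le w(t)\le w_1$ is an exact solution. Near each point of such a history with $u\ne1/2$, including the bounce, $\mathcal L=f_\sigma$ with $\sigma={\rm sgn}(1-2u)$. If $w_0>-5/6$, then $\mathcal L$ can be taken to be a function $f(R,\G)$ that is smooth except at two points.}
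\medskip

We write $n_0$ and $n_1$ for the values of $n$ at $w_0$ and $w_1$. The proof has four steps.

\emph{The Friedmann equation.} If $F=A(x)+B(x)y$, all terms containing $y$ cancel in Eq.~\eqref{E}, leaving
\begin{equation}
\label{Elin}
E[F]=A-2xA_x+3xB\,.
\end{equation}
When $x=u(1-u)$ and $y=-nuc$ with $u,n>0$ and $\sigma={\rm sgn}\,c$, Eq.~\eqref{rq} gives $x_\sigma=x$ and $\sigma\sqrt{1-4x_\sigma}=c$. Then $f_\sigma$ has exactly this linear form, with
\begin{equation}
\label{AB}
A=3-c^3\left(3+6x-56x^2\right),\qquad B=c^3\left(6+112x\right).
\end{equation}
Using $c^2=1-4x$ and $d(c^3)/dx=-6c$, we find on both branches
\begin{equation}
\label{check}
E[F]=3+c\left[x(1-4x)(30+112x)-(1+8x)\left(3+6x-56x^2\right)\right]=3-3c=6u\,.
\end{equation}
The coefficients in Eq.~\eqref{AB} were chosen so that $F$, which is a polynomial in $(u,n)$, also satisfies
\begin{equation}
\label{flat}
F=R+76q-2x^2+O(u^3)\quad(u\to0)\,,\qquad F=3+O(c^3)\quad(u\to1/2)\,.
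\end{equation}

\emph{Separation of the branches.} Let $\Phi(u,n)=(r,q)$ be the map defined by $x=u(1-u)$, $y=-nuc$ and Eq.~\eqref{rq}. Set
\begin{equation}
\Omega_+=\{0<u<1/2,\ n>0\}\,,\qquad \Omega_-=\{u>1/2,\ n>0\}\,.
\end{equation}
We allow $u>1$ so that the bounce is an interior point. On each $\Omega_\sigma$ the map $\Phi$ is a diffeomorphism onto an open set, with inverse given by $x=x_\sigma$, $c=\sigma\sqrt{1-4x}$ and $n=(2x-r)/(uc)$. It sends the whole line $u=0$ to the flat point $\mathsf O=(0,0)$, and the whole line $u=1/2$ to the de Sitter point $\mathsf D=(1/2,1/16)$.

Suppose that $(u,n)\in\Omega_-$ has the same image as a point of $\Omega_+$. The larger root of $X^2-rX+q$ equals $x+y$ on $\Omega_-$, whereas on $\Omega_+$ it equals $H^2<1/4$. On $\Omega_-$ we have $x+y-1/4=|c|\,(nu-|c|/4)$. An overlap therefore requires $|c|>4nu$, which implies
\begin{equation}
\label{overlap}
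n<\frac{2u-1}{4u}\qquad\text{and}\qquad |y|=nu|c|>n^2 .
\end{equation}
For $u\le1$ the first inequality gives $n<1/4$, that is, $w<-5/6$.

\emph{The global Lagrangian.} Choose $0<\delta<n_0$ and a smooth function $\chi(u,n)$ that equals $1$ near $[0,1]\times[n_0,n_1]$ and vanishes unless $u\le1+\delta$ and $n_0-\delta\le n\le n_1+\delta$. Choose a smooth $f_0(R)$ that equals $3$ for $2\le R\le4$ and equals $R$ outside $1<R<5$. Define
\begin{equation}
\varphi_\sigma=\chi\,(f_\sigma-f_0)\ \text{ on }\Phi(\Omega_\sigma)\,,\qquad \varphi_\sigma=0\ \text{ elsewhere.}
\end{equation}
The support of $\varphi_\sigma$ is a compact subset of $\Phi(\Omega_\sigma)\cup\{\mathsf O,\mathsf D\}$, so $\varphi_\sigma$ is smooth away from these two points. Since $R=3$ at $\mathsf D$, Eq.~\eqref{flat} shows that
\begin{equation}
\label{factor}
\varphi_\sigma=u^2c^3\,h(u,n)
\end{equation}
with $h$ smooth on the relevant compact range of $(u,n)$. In particular $|\varphi_\sigma|\le Cy^2=C(r^2-4q)$ on its support, so $\varphi_\sigma$ is continuous at $\mathsf O$ and $\mathsf D$.

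Inverting the differential of $\Phi$ gives
\begin{equation}
\label{diff}
dx=\frac{dq-x\,dr}{y}\,,\qquad dy=dr-2dx\,,\qquad du=\frac{dx}{c}\,,\qquad \frac{dn}{n}=\frac{dy}{y}-\frac{(1-4u)\,du}{uc}\,.
\end{equation}
On the support, the gradients in the $(r,q)$ plane thus satisfy $|\nabla u|\le C/(uc^2)$ and $|\nabla n|\le C/(u^2|c|^3)$. The prefactor in Eq.~\eqref{factor} compensates both, so $\nabla\varphi_\sigma$ is bounded and $\varphi_\sigma$ is Lipschitz.

If $w_0>-5/6$, we take $\delta$ so small that $n_0-\delta>(1+2\delta)/(4+4\delta)$. By the first inequality in Eq.~\eqref{overlap}, the supports of $\varphi_+$ and $\varphi_-$ then meet only at $\mathsf D$, and a history meets the support of the other branch only there. We set
\begin{equation}
\label{fglobal}
\mathcal L=f(R,\G)=f_0+\varphi_++\varphi_-\,.
\end{equation}

For general $w_0>-1$, let $\psi(s)$ be smooth, equal to $1$ for $s\ge-1/2$ and equal to $0$ for $s\le-1$. With $I_0=(n_0-\delta)^6$, we set
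\begin{equation}
\label{Lglobal}
\mathcal L=f_0+\psi(-I/I_0)\,\varphi_++\psi(I/I_0)\,\varphi_-\,.
\end{equation}
Consider a point of a history lying in $\Omega_\sigma$. The factor multiplying $\varphi_\sigma$ equals $1$ nearby, because $\sigma I<0$. If the point also lies in the support of $\varphi_{-\sigma}$, the second inequality in Eq.~\eqref{overlap} gives $|I|>I_0$, and the factor multiplying $\varphi_{-\sigma}$ vanishes nearby. Near $u=1/2$ both factors equal $1$. Thus Eq.~\eqref{Lglobal} is independent of $I$ in a neighborhood of every point of the history, and Sec.~\ref{model} applies to it too.

In both cases $\mathcal L=f_\sigma$ near each point of the history with $u\neq1/2$, and the bound on $|\mathcal L-R|$ follows from the bound on $\varphi_\sigma$.

\emph{Crossing $u=1/2$.} Conditions (i) and (ii) of Sec.~\ref{model} have now been established. For (iii), Eq.~\eqref{diff} gives
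\begin{equation}
\label{derivs}
f_q=B_x+\frac{A_x-2B}{y}\,,\qquad f_r=B-xf_q\,.
\end{equation}
By Eq.~\eqref{AB}, each of $A_x$, $B_x$ and $B$ is $c$ times a polynomial in $u$. This factor cancels the zero of $y=-nuc$. Hence $f$, $f_r$ and $f_q$ are given on both branches by the same smooth functions of $u>0$ and $n>0$, and they are smooth in time along the whole history. Equation~\eqref{check} now shows that the action is stationary. This proves Result 1.

The computation also gives a converse. Suppose that a flat FLRW metric has $(H^2,\dot H)=(v(1-v),-kv(1-2v))$ on some time interval, with $0<v\le1$, $v\ne1/2$ and $n_0\le k\le n_1$. Then its Friedmann equation is $\rho/\rho_c=v$. In this range of curvatures Eq.~\eqref{LQC} is the field equation itself, with no higher derivatives and no additional integration constants.

To compare with order reduction, we restore units in Eq.~\eqref{flat} and drop the topological term:
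\begin{equation}
f_+=R-\frac{\big(R+\sqrt{R^2-6\G}\big)^2}{24\,\kappa\rho_c}+O\!\left(\rho_c^{-2}\right).
\end{equation}
This single correction solves the first-order problem of Ref.~\cite{BTV} for all $w>-1$ at once, including $w=\pm1/3$.

Finally, the construction extends to other Friedmann laws $H^2=x(u)$. Let $x$ be smooth, with $x(0)=x(1)=0$ and $x'(0)=1$, and let $x'$ have exactly one zero $u_*$ in $[0,1]$, which is simple. Then $y=-nux'$. Put $s=u-u_*$, choose a polynomial $A(u)$ with
\begin{equation}
\label{general}
A(0)=0\,,\quad A'(0)=12\,,\quad A(1)=6\,,\quad A=6u_*-\frac{x''(u_*)}{x(u_*)}s^3+O(s^4)\,,
\end{equation}
and define $B=(6u-A+2xA'/x')/(3x)$. Equation~\eqref{Elin} gives $E[F]=6u$. The conditions~\eqref{general} make $B$ smooth, with $B(0)=6$ and $B=O(s^2)$. Thus $F=R+O(u^2)$ and $F=6u_*+O(s^3)$, and the derivatives~\eqref{derivs} are smooth at $u_*$. An overlap requires $nu|x'|<x(u_*)-x$, which keeps $s$, and hence $y$, away from zero. The proof for Eq.~\eqref{Lglobal} therefore applies with $x'$ in place of $c$, a sufficiently small $I_0$, and $f_0=6u_*$ near $R=12x(u_*)$.

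An example is the model mLQC-II~\cite{LSW}, one of the extensions proposed in Ref.~\cite{BTV}. There $\rho\propto\xi(1+\gamma^2\xi)$ and $H^2\propto\xi(1-\xi)(1+2\gamma^2\xi)^2$, with $\xi\in[0,1]$ and $\gamma$ the Barbero--Immirzi parameter. The hypotheses hold because $\ln H^2$ has a negative second derivative in $\xi$.

\subsection{Solution II: a polynomial Lagrangian for one fluid}
\label{solII}

If the equation of state is fixed, as in Refs.~\cite{Sotiriou,Terrucha,BTV}, neither square roots nor cutoff functions are needed.

\medskip
\noindent\textbf{Result 2.} \emph{Let $w>-1$ be constant. A polynomial $f(R,\G)$ having the complete LQC bounce as an exact solution exists if and only if $w\neq1/3$. Up to a multiple of $\G$, and with units restored, every such polynomial has the form}
\begin{equation}
\label{poly}
f=R+\frac{2R^2}{9(1+w)(3w-1)\kappa\rho_c}+(\text{\emph{terms of order at least three in the curvature}})\,.
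\end{equation}

For necessity, note that $E[1]=1$, $E[r]=u-u^2$, $E[q]=0$ and $E[r^2]=3n(n-2)u^2+O(u^3)$, while all other monomials contribute $O(u^3)$. Matching Eq.~\eqref{E} through order $u^2$ gives Eq.~\eqref{poly}, and it is impossible for $n=2$.

Now let $n\ne2$. We first describe the curve $(r(u),q(u))$, then prescribe $f$ and its gradient along it, and finally extend these data to the plane.

\emph{The curve.} Put $m=1-1/n$ and define
\begin{equation}
N=1-2m+4mr\,,\qquad M=\frac rn-\frac{r^2}{n^2}+4m^2q\,,\qquad \Gamma=M^2-rMN+qN^2 .
\end{equation}
On the curve $u=r/n+2mx=r-my$. Substituting this in $x=u-u^2$ and using $x^2=rx-q$ gives $M=Nx$, and therefore $\Gamma=0$. Also $\Gamma_q=N(N-4m^2y)=Nr'/n$ there, so
\begin{equation}
\label{gradG}
\nabla\Gamma=\frac Nn\,(-q',r')\quad\text{on the curve.}
\end{equation}
The polynomials $r'$ and $q'=xr'-nuc^2$ are coprime, since $r'(0)=2-n$ and $r'(1/2)=n$ do not vanish.

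As a polynomial in $u$,
\begin{equation}
nN=8(n-1)^2u^2+4(n-1)(2-n)u+2-n\,.
\end{equation}
For $n=1$ it has no zeros, and the conditions at $u_i$ below are empty. Otherwise its discriminant $16(n-1)^2n(n-2)$ is nonzero, so it has two distinct zeros $u_1,u_2$, which are real or complex conjugate. They differ from $0$, $1/2$ and $1$, where $nN$ equals $2-n$, $n$ and $4n^2-5n+2>0$. At both zeros $r$ takes the same real value $r_*$. The linear function $\ell=6r_*/n+12mr$ then has $E[\ell]=6r_*/n+12mx$, which equals $6u$ at $u_1$ and $u_2$. For $n=1$ we take $\ell=0$.

\emph{The data along the curve.} Given a polynomial $\beta(u)$, define $P$, $W$ and $F$ by Eqs.~\eqref{b3}, \eqref{b1} and \eqref{b2}. The required values $\phi$ of $f_r$ and $\eta$ of $f_q$ follow from
\begin{equation}
\label{data}
P=-\frac\beta3+\frac{12-2x\beta'}{3c}\,,\qquad \eta=\frac{W-2P}{y}=\frac{2nuP'+P+\beta}{2nuc}\,,\qquad \phi=P-x\eta\,.
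\end{equation}
By construction these data satisfy Eq.~\eqref{E} and $F'=\phi r'+\eta q'$. They are polynomials in $u$ provided that $\beta(0)=-6$, $\beta'(1/2)=24$ and $nP'+P+\beta=0$ at $u=1/2$. The last condition can be solved for $\beta'''(1/2)$, which enters $P'(1/2)$ with coefficient $1/24$.

At $u_i$ we have $xc\neq0$. Hence arbitrary values of $(F,P,\eta,\eta')$ can be obtained there by solving successively for $\beta,\beta',\beta'',\beta'''$. We impose
\begin{equation}
(F,P,\eta,\eta')=(\ell,12m,0,0)\quad\text{at }u_1\text{ and }u_2\,.
\end{equation}
Hermite interpolation provides a polynomial $\beta$ meeting all these conditions. It can be taken real, since the conditions are invariant under complex conjugation. Subtracting $E[\ell]=6u_i$ from Eq.~\eqref{E} gives $P'(u_i)=0$. Thus $\phi-12m$ and $\eta$ are divisible by $N^2$. Since $(F-\ell)'=(\phi-12m)r'+\eta q'$, the polynomial $F-\ell$ is divisible by $N^3$.

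\emph{The extension.} Every polynomial in $u$ can be written as $p_0(r)+up_1(r)$, and $Nu=Nr/n+2mM$ on the curve. Hence every polynomial in $u$ that is divisible by $N$ is the restriction of a polynomial in $(r,q)$.

Let $f_1(r,q)$ restrict to $(F-\ell)/N^2$. On the curve $N^2f_1=F-\ell$, and its gradient is divisible by $N^2$. The covector $(\phi-12m,\eta)-\nabla(N^2f_1)$ is therefore divisible by $N^2$, and it annihilates $(r',q')$. By coprimality it equals $N^2\lambda\,(-q',r')$ for some polynomial $\lambda(u)$. Let $f_2(r,q)$ restrict to $nN\lambda$. By Eq.~\eqref{gradG}, the polynomial
\begin{equation}
f=\ell+N^2f_1+\Gamma f_2
\end{equation}
has value $F$ and gradient $(\phi,\eta)$ on the curve. It satisfies Eq.~\eqref{E} identically in $u$, which proves Result 2.

The $R^2$ coefficient in Eq.~\eqref{poly} is the one found by order reduction in Ref.~\cite{BTV}, and in Ref.~\cite{Sotiriou} for $w=1$. Finitely many further terms thus turn that approximation into an exact bounce. In contrast with Solution I, the cosmological equations remain of higher order, and the LQC history is one of their solutions.

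\subsection{Limits on exact solutions}
\label{limits}

We first examine the range of $w$. The value $w=-1$ cannot be included in any metric theory with minimally coupled matter. In that case Eq.~\eqref{hist} assigns the same de Sitter metric to the densities $\rho$ and $\rho_c-\rho$, whereas the field equations determine $T_{\mu\nu}$ from the metric. The threshold for $f(R,\G)$ gravity is also a real obstruction.

\medskip
\noindent\textbf{Result 3.} \emph{Let $-1<w_0<-5/6$ and let $w_1$ be sufficiently large. No $f(R,\G)$ that is $C^2$ away from finitely many points admits all LQC histories with $w_0\le w(t)\le w_1$.}
\medskip

Choose $n\in(n_0,1/4)$. The roots at $\Phi(1,n)$ are $0$ and $n$. This point also equals $\Phi(\tilde u,\tilde n)$, where $\tilde u<1/2$ solves $\tilde u(1-\tilde u)=n$ and $\tilde n=(1-\tilde u)/(1-2\tilde u)>1$. If $n_1>\tilde n$, a nearby open set of the $(r,q)$ plane, on which $f$ is $C^2$, is therefore reached with $H\ne0$ by admissible histories from both branches.

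At given $(u,n)$ the derivative $\dot n$ is arbitrary. It enters Eq.~\eqref{E} only through $H\dot yF_{yy}$, so $F_{yy}=0$ on both branches. On $\Omega_-$ this says that $f$ is affine in the larger root when the smaller one is fixed. On $\Omega_+$ it says the reverse. Being affine in each root, $f$ is locally of the form $k_0+k_1x+k_2(x+y)+k_3x(x+y)$ on $\Omega_-$, with constant $k_j$. Equation~\eqref{Elin} then makes $E[F]$ affine in $x$. But $6u=3+3\sqrt{1-4x}$ is not affine, which proves Result 3. For $w_1=1$ the same argument applies whenever $n_0<6/25$, that is, $w_0<-21/25$.

We turn to regularity. Here the Lagrangian may be any function of the metric and the Riemann tensor, and the obstruction lies at $\rho=\rho_c/2$ rather than at the bounce.

\medskip
\noindent\textbf{Result 4.} \emph{Let $F(x,y)$ be the FLRW restriction of such a Lagrangian. Consider the constants $w>-1$ for which the LQC history solves Eq.~\eqref{E} across $u=1/2$.}
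\begin{enumerate}
\item[(a)] \emph{If $F$ is $C^2$ near $(x,y)=(1/4,0)$, there is at most one such $w$.}
\item[(b)] \emph{If $\nabla F$ is H\"older continuous there with exponent $\alpha>1/2$, there are at most two.}
\item[(c)] \emph{For Solution I, $\nabla F$ is H\"older continuous there with exponent $1/2$.}
\end{enumerate}

To prove (a) and (b), assume that $\alpha>1/2$ and that at least two histories are solutions. Near $u=1/2$ we parametrize each of them by $y$:
\begin{equation}
u=\frac12+\frac yn+O(y^2)\,,\qquad x=\frac14-\frac{y^2}{n^2}+O(y^3)\,.
\end{equation}
Let $\bar F(y)$, $\bar P(y)$ and $\bar W(y)$ be the values of $F$, $F_y$ and $F_x$ on the line $x=1/4$. They do not depend on $n$. Because $2\alpha>1$, along each history
\begin{equation}
\label{holder}
P=\bar P+o(y)\,,\qquad W=\bar W+o(y)\,,\qquad F=\bar F+\left(x-\tfrac14\right)\bar W+o(y^3)\,.
\end{equation}
Equations~\eqref{b2} and \eqref{b3} give $\beta=\beta_0+24y/n+O(y^2)$, where $\beta_0=12-4\bar F(0)$ is independent of $n$. With $K=3\bar P-2\bar W-\beta_0$, Eq.~\eqref{b1} becomes
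\begin{equation}
\frac{dP}{dy}=\frac{1+O(y)}{n^2}\left[K(y)-\frac{24y}{n}+o(y)\right].
\end{equation}
By Eq.~\eqref{holder}, two histories have the same $dP/dy$ at $y=0$. This forces $K(0)=0$, so $K=O(|y|^\alpha)$ and
\begin{equation}
\label{Pexp}
P=\bar P(0)+\frac1{n^2}\int_0^yK(s)\,ds-\frac{12y^2}{n^3}+o(y^2)\,.
\end{equation}

Write $\omega=\bar W-\bar W(0)=O(|y|^\alpha)$. Integrating $dF=P\,dy+W\,dx$ along the history gives
\begin{equation}
F=\bar F(0)+\int_0^yP\,ds+\left(x-\tfrac14\right)\bar W(0)-\frac2{n^2}\int_0^ys\,\omega(s)\,ds+o(y^3)\,.
\end{equation}
Inserting Eq.~\eqref{Pexp} and comparing with the last relation in Eq.~\eqref{holder}, we obtain
\begin{equation}
\label{key}
Z_0(y)+\frac{Z_2(y)}{n^2}=\frac{4y^3}{n^3}+o(y^3)\,,
\end{equation}
where the two functions
\begin{equation}
Z_0=\bar F(0)+\bar P(0)y-\bar F(y)\,,\qquad
Z_2=y^2\omega(y)+\int_0^y\left[(y-s)K(s)-2s\,\omega(s)\right]ds
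\end{equation}
are independent of $n$.

For three distinct positive values of $n$, the vectors $(1,n^{-2},n^{-3})$ are linearly independent, because a nonzero polynomial with three terms has at most two positive zeros. A linear combination of the three copies of Eq.~\eqref{key} then reads $0=4y^3+o(y^3)$. This contradiction proves (b).

If $F$ is $C^2$, then $\omega=\omega_1y+o(y)$ for some constant $\omega_1$. Equations~\eqref{holder} and \eqref{Pexp} give $\bar P=\bar P(0)+o(y)$, so $K=-2\omega_1y+o(y)$. Therefore $Z_2=(1-\frac13-\frac23)\,\omega_1y^3+o(y^3)=o(y^3)$. Equation~\eqref{key} now says that $Z_0/y^3\to4/n^3$, which cannot hold for two values of $n$. This proves (a).

For (c), let $\Psi(x,y)$ equal $u^2c^3h(u,n)$ where $x=u(1-u)$ and $y=-nuc$ with $n>0$, and let it vanish elsewhere. Near $(1/4,0)$, Solution I restricts to $F=3+\Psi(x,y)+\Psi(x+y,-y)$. The last term accounts for the exchange of the two roots. By the last two relations in Eq.~\eqref{diff}, each $\partial_x$ lowers the power of $c$ by at most two and each $\partial_y$ by at most one. Since $|c|$ and $|y|$ are comparable on the support, $\nabla F=O(|y|)$ and $\nabla^2F=O(1/|y|)$.

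Take two points at a small distance $d$. If both have $|y|\le2\sqrt d$, the first bound shows that their gradients differ by $O(\sqrt d)$. Otherwise $|y|\geq\sqrt d$ on the segment joining them, and the second bound gives the same estimate. This completes the proof of Result 4.

\section{Conclusions}
\label{concl}

The complete LQC bounce follows from a single-valued, purely metric action, without order reduction and without tuning the couplings to the fluid. With units restored, the Lagrangian at the curvatures visited by the universe is
\begin{equation}
\label{final}
\mathcal L=\kappa\rho_c+\sigma\,(1-4X)^{3/2}\left[\left(1+\frac{56}{3}X\right)R-\kappa\rho_c\left(1+6X+56X^2\right)\right],\qquad
X=\frac{R+\sigma\sqrt{R^2-6\G}}{4\kappa\rho_c}\,.
\end{equation}
The sign $\sigma$ is fixed by the local curvature. In general $\sigma=-{\rm sgn}\,I$. For $w>-5/6$ it is the sign of $(\frac14-x)(\frac14-x-y)$, that is,
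\begin{equation}
\sigma={\rm sgn}\left(\kappa^2\rho_c^2-2\kappa\rho_cR+6\G\right),
\end{equation}
so the theory is of $f(R,\G)$ type. Equations~\eqref{fglobal} and \eqref{Lglobal} extend the Lagrangian to all curvatures. Only this extension depends on the interval $[w_0,w_1]$.

Result 4 shows that the limitations of earlier metric constructions cannot all be removed at once. For a Lagrangian built from the Riemann tensor, smoothness, exactness through the bounce and independence of the equation of state are incompatible. Solution II keeps the first two properties. Solution I keeps the last two, with the best H\"older exponent possible at $\rho=\rho_c/2$.

We make no claim of stability under inhomogeneous or anisotropic perturbations. Generic $f(R,\G)$ theories have a ghost on anisotropic backgrounds~\cite{DFT}. In addition, the tensor kinetic coefficient $f_R+4H\dot f_\G$~\cite{DFS} equals $-1$ at the bounce for the particular Lagrangian~\eqref{final}. That value is not forced by the background: in the family~\eqref{general} it equals $-[6+A'(1)]/18$ and can have either sign. Whether some member of the family has healthy perturbations at all times remains open, as do the extensions to spatial curvature and to asymmetric bounces.

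\end{document}
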